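\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\Rt}{\mathbb{R}^3}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Critical charges of one-electron Coulomb molecular systems: Arbitrary number of centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The system $(nZ,e)$ of one electron and $n$ infinitely massive centers of charge $Z$ is considered for arbitrary $n$, with no assumption on its geometry. It is proved that the system is stable for $0<Z\le 1/(n-1)$, and that it has no equilibrium configuration, not even a metastable one, if $n>1/Z+C_0\ln^2 n$, where $C_0$ is an absolute constant. Thus the critical charge, known so far from numerical calculations for $n\le 6$, is
$Z_{cr}=1/n+O(n^{-2}\ln^2 n)$.
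The limits of the total energy and of the equilibrium configuration near the critical charge are also found. They are the energy and the density of the Pekar polaron.
\end{abstract}

\maketitle

\section{Introduction}

How many positive charges can a single electron hold together? In classical electrostatics Earnshaw's theorem forbids any stable arrangement of point charges. In quantum mechanics one electron binds two protons, and one expects it to bind more centers if their charge $Z$ is treated as a real parameter and decreased. The charge at which the last equilibrium configuration of $n$ centers disappears is called the critical charge $Z_{cr}(n)$.

Turbiner and Medel Cobaxin \cite{TM} calculated $Z_{cr}(n)$ variationally for $n=2,3,4$, and Medel Cobaxin \cite{M} did so for $n=5,6$. In the conclusions of \cite{TM} it was suggested that $Z_{cr}\propto n^{\alpha}$ at large $n$ with an undetermined $\alpha<0$, and the stability of $(nZ,e)$ below the critical charge was left open. The rigorous bounds on positive molecular ions known to us (see e.g. \cite{Ruskai,Solovej,RS,Ivrii}) concern a fixed number of nuclei at the global minimum of the energy. Asymptotic neutrality is also known for global minima of many classical charges around fixed centers \cite{CF}. These results do not control $Z_{cr}$, which is defined by {\it local} minima, where no comparison with the energy of the decay products is available.

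The main goal of this paper is to determine $Z_{cr}(n)$ at large $n$. We prove that $\alpha=-1$, that the coefficient is equal to one, and that the relative error is $O(\ln^2 n/n)$. We also prove stability on the whole interval $(0,Z_{cr})$ except for a fraction $O(\ln^2n/n)$ of it. Another goal is to find the limiting energy and equilibrium configuration. The framework is non-relativistic quantum mechanics with static centers.

\section{Generalities}

For $n\ge2$ centers of charge $Z>0$ at distinct points $R=(R_1,\dots,R_n)$ the Hamiltonian in a.u. is
\begin{equation}
\label{H}
{\cal H}=-\frac12\Delta-\sum_{i=1}^n\frac{Z}{|x-R_i|}+\sum_{i<j}\frac{Z^2}{R_{ij}}\ ,\qquad R_{ij}=|R_i-R_j|\ .
\end{equation}
Its lowest eigenvalue is
\[
E(R)=-\frac{\kappa^2}{2}+\sum_{i<j}\frac{Z^2}{R_{ij}}\ ,\qquad 0<\kappa\le nZ\ .
\]
The bound on $\kappa$ holds because the electronic part of (\ref{H}) is an average of $n$ hydrogen-like Hamiltonians of charge $nZ$. The normalized ground state $\psi$ is positive and decays faster than $e^{-\kappa'|x|}$ for any $\kappa'<\kappa$. We put $\rho=\psi^2$, $\Phi=\rho*|x|^{-1}$, and write $\rho(S)=\int_S\rho$ for a set $S$. We shall use the ground state identity
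\begin{equation}
\label{gs}
\langle f\psi,({\cal H}-E)f\psi\rangle=\frac12\int|\nabla f|^2\rho\ ,
\end{equation}
valid for real Lipschitz $f$.

Let $E_n=\inf_R E(R)$, with $E_1=-Z^2/2$. Sending a center to infinity shows that $E_n\le E_{n-1}$. There are three cases.

(1) The system is {\it stable} if $E_n<E_{n-1}$. Then all decay channels are closed and the infimum is attained (see below).

(2) It is {\it metastable} if it is not stable but $E(R)$ has a local minimum.

(3) It is {\it unbound} if $E(R)$ has no local minimum.

In the first two cases the system is called bound. The critical charge $Z_{cr}(n)$ is the supremum of the charges for which it is bound.

\begin{theorem}
(a) The system $(nZ,e)$ is stable for every $n\ge2$ and $0<Z\le 1/(n-1)$.

(b) There is an absolute constant $C_0$ such that every bound system satisfies $n\le 1/Z+C_0\ln^2n$. Moreover, $Z_{cr}(n)$ is finite for every $n$.

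Consequently,
\begin{equation}
\label{main}
1\ \le\ n-\frac1{Z_{cr}(n)}\ \le\ C_0\ln^2 n\ ,\qquad
Z_{cr}(n)=\frac1n+O\Big(\frac{\ln^2n}{n^2}\Big)\ .
\end{equation}
\end{theorem}

To describe the equilibrium configuration we need the Pekar problem
\begin{equation}
\label{Pekar}
E_P=\min_{\|\varphi\|_2=1}\Big\{\frac12\int|\nabla\varphi|^2-\frac12\iint\frac{\varphi(x)^2\varphi(y)^2}{|x-y|}\,dx\,dy\Big\}\ .
\end{equation}
It has a positive minimizer $\psi_P$, unique up to translation \cite{Lieb}. The known numerical value is $E_P\approx-0.1085$~Ry \cite{Miyake}.

\begin{theorem}
Take any sequence of bound systems with $n\to\infty$ and $nZ\to1$, and any local minima $R$ of their energies. (By Theorem 1 the condition $nZ\to 1$ is automatic if $Z\ge1/n$.) Then $E(R)\to E_P$. After suitable translations, $\psi\to\psi_P$ uniformly and in $L^2$, and $Z\sum_i\delta_{R_i}\to\psi_P^2\,dx$ weakly.
\end{theorem}

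Table I compares Theorem 1(a) with the published values. They agree with it except for the stability limit at $n=5$. The decay $(5Z,e)\to(4Z,e)+Z$, reported in \cite{M} for $Z>0.24$, cannot occur for $Z\le1/4$.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\ $n$\ &\ $1/(n-1)$\ &\ Reported stability limit\ &\ Reported $Z_{cr}$\ \\
\hline\hline
2 & 1 & 1.237 & 1.439\\ \hline
3 & 1/2 & 0.5811 & 0.9539\\ \hline
4 & 1/3 & 0.4065 & 0.736\\ \hline
5 & 1/4 & 0.240 & 0.350\\ \hline
6 & 1/5 & 0.2318 & 0.335\\ \hline
\end{tabular}
\caption{The bound of Theorem 1(a) and the variational results of \cite{TM} ($n\le4$) and \cite{M} ($n=5,6$).}
\end{table}

In what follows $B(y,r)$ is the open ball of radius $r$ about $y$. The letters $C,c$ denote positive absolute constants, which may change from line to line. They never depend on $n$, $Z$ or $R$.

\section{One-electron molecular systems}

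\subsection{Domain of stability}

Here we prove Theorem 1(a). The argument adapts the familiar binding mechanisms of Zhislin \cite{Zh} and of Lieb and Thirring \cite{LT}.

First, if $E_k<E_{k-1}$, then $E_k$ is attained. Along a minimizing sequence the repulsion is bounded, so the $R_{ij}$ stay away from zero. If the diameter were unbounded, a subsequence would split into two nonempty groups at a distance $D\to\infty$. Take $\chi_1^2+\chi_2^2=1$ with $|\nabla\chi_j|\le C/D$, each $\chi_j$ vanishing within $D/3$ of the other group. The IMS localization formula gives $E(R)\ge E_{k-1}-O(1/D)$, a contradiction. Hence a subsequence converges modulo translations, and its limit is a minimum by continuity of $E(R)$.

{\it Trial Functions.} Suppose that $E_k$ is attained, as it is for $k=1$, and that $kZ\le1$. Let $\psi$ be the corresponding ground state, and choose the origin so that $\int x\rho=0$. Put a new center at $y=r\hat n$, $|\hat n|=1$, and take the trial function
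\[
\Psi_{trial}=(1+r^{-3}\,\hat n\cdot x)\,\psi\ .
\]
By (\ref{gs}) and the multipole expansion, its energy as $r\to\infty$ is, uniformly in $\hat n$,
\[
E_k+Z\Big[\sum_{i=1}^k\frac{Z}{|y-R_i|}-\Phi(y)\Big]-\frac{2Z}{r^5}\int(\hat n\cdot x)^2\rho+O(r^{-6})\ .
\]
By Newton's theorem the average of the bracket over $\hat n$ is $(kZ-1)/r\le0$, up to an exponentially small term. Thus the energy is below $E_k$ for large $r$ and some $\hat n$. So $E_{k+1}<E_k$, and $E_{k+1}$ is attained. Induction up to $k=n-1$ proves Theorem 1(a).

\subsection{Conditions of equilibrium}

From now on $R$ is a local minimum of $E$. We take $1/\kappa$ as the unit of length and $\kappa^2$ as the unit of energy, keeping the notation and the normalization $\int\rho=1$. The Schr\"odinger equation becomes
\begin{equation}
\label{Sch}
(-\Delta+1)\psi=2V\psi\ ,\qquad V=\mu*|x|^{-1}\ ,\qquad \mu=\frac Z\kappa\sum_i\delta_{R_i}\ ,
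\end{equation}
and the repulsion becomes $(Z^2/\kappa)\sum_{i<j}R_{ij}^{-1}$. The total mass of $\mu$ is
\[
q=nZ/\kappa\ge1\ .
\]
The pair $(\psi,R)$ minimizes the expectation of the energy among all wave functions and all nearby positions of the centers.

\begin{lemma}
$|\nabla\psi|\le C\psi$. Hence $\rho(x)\le e^{C|x-y|}\rho(y)$ for all $x,y$, and $\rho\le C$.
\end{lemma}

\pf Test $-\frac12\Delta-V\ge-\frac12$ on $\pi^{-1/2}e^{-|x-y|}$. By Jensen's inequality,
\begin{equation}
\label{loc}
\int\frac{d\mu(w)}{3/2+|w-y|}\le1\qquad\text{for all } y\ .
\end{equation}
We remove the Coulomb cusps by an exponential factor, as in \cite{HHS}. Fix a smooth function $\theta$ with $\theta(r)=r$ for $r\le1/2$ and $\theta(r)=0$ for $r\ge1$. Put $F(x)=-\int\theta(|x-w|)\,d\mu(w)$ and $\psi=e^F\tilde\psi$. Then
\begin{equation}
\label{P}
P\tilde\psi:=-\tfrac12\Delta\tilde\psi-\nabla F\cdot\nabla\tilde\psi+\big(\tfrac12-W-\tfrac12|\nabla F|^2\big)\tilde\psi=0\ ,
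\end{equation}
where $W=V+\frac12\Delta F$. The function $W$ is the convolution of $\mu$ with a bounded kernel equal to $1/|x|$ for $|x|\ge1$, and $|F|+|\nabla F|\le C\mu(B(x,1))$. By (\ref{loc}) all of these are bounded by $C$. The Harnack inequality and the interior gradient estimate \cite[Chaps.~8, 9]{GT} give $|\nabla\tilde\psi|\le C\tilde\psi$, and so $|\nabla\psi|\le C\psi$. The bound $\rho\le C$ follows from $\int\rho=1$.
\eop

Let us first move the centers with $\psi$ frozen. Then $R$ is a local minimum of the classical energy $Z\sum_{i<j}R_{ij}^{-1}-\sum_i\Phi(R_i)$. Here $\Phi\in C^2$, since $\rho$ is Lipschitz. The first variation gives
\begin{equation}
\label{force}
\nabla u_i(R_i)=0\ ,\qquad u_i(x)=\sum_{j\ne i}\frac{Z}{|x-R_j|}-\Phi(x)\ .
\end{equation}
The Hessian of $u_i$ at $R_i$ is nonnegative and has trace $4\pi\rho(R_i)$. Now move centers $i$ and $j$ along the line joining them. The resulting $2\times2$ Hessian has diagonal entries at most $4\pi\rho(R_i)$ and $4\pi\rho(R_j)$, and off-diagonal entry $-2Z/R_{ij}^3$. Its determinant is nonnegative, so
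\begin{equation}
\label{pair}
Z\le2\pi R_{ij}^3\sqrt{\rho(R_i)\rho(R_j)}\ .
\end{equation}

These conditions alone do not bound $n$, because a frozen density made of many remote bumps can hold a center in each bump. The response of the electron has to be used. The next lemma is a quantum version of Earnshaw's argument. It says that if one part of the molecule is displaced, only the kinetic energy at the boundary of that part can provide a restoring force in all three directions. For real $g\in C_c^\infty(\Rt)$ put
\[
V_g=(g\mu)*|x|^{-1}\ ,\qquad S(g)=\int\big(|\nabla g|^2+|\nabla^2g|^2\big)\rho\ .
\]

\begin{lemma}
Let $f$ be a real Lipschitz function with compact support disjoint from that of $g$, and let $\int f\rho=0$. Then
\begin{equation}
\label{Earn}
\Big|\int f\rho\,\nabla V_g\Big|^2\le C\,S(g)\int|\nabla f|^2\rho\ .
\end{equation}
\end{lemma}

\pf We deform the centers and the wave function together, as in Hunziker's distortion method \cite{Hun}. Let $\hat e$ be a coordinate direction and $\partial$ the derivative along it. For small $t$ the map $T_t(x)=x+tg(x)\hat e$ is a diffeomorphism with Jacobian $J=1+t\,\partial g$. Put $\varphi=(1+sf)\psi$ and define $\varphi_t$ by $\varphi_t\circ T_t=J^{-1/2}\varphi$, which preserves the norm. Let $G(t,s)$ be the energy of $\varphi_t/\|\varphi\|$ with the centers at $T_t(R_i)$.

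Change variables by $T_t$. The kinetic term becomes
\begin{equation}
\label{kin}
\frac12\int\Big|(DT_t)^{-\top}\big(\nabla\varphi-\tfrac12\varphi\nabla\ln J\big)\Big|^2 ,
\end{equation}
and every Coulomb kernel $|x-y|^{-1}$ becomes
\begin{equation}
\label{ker}
\big|x-y+t\,(g(x)-g(y))\,\hat e\big|^{-1} .
\end{equation}
Each $t$-derivative of (\ref{ker}) is $O(|x-y|^{-1})$, so $G$ is smooth near $(0,0)$. It has a local minimum there. Hence, at that point,
\[
G_{tt}\ge0\ ,\qquad G_{ts}^2\le G_{tt}G_{ss}\ .
\]

By (\ref{gs}), $G_{ss}=\int|\nabla f|^2\rho$.

The second $t$-derivative of (\ref{ker}) at $t=0$ is $(g(x)-g(y))^2\,\partial_x^2|x-y|^{-1}$. Its sum over the three directions $\hat e$ vanishes for $x\neq y$. So only (\ref{kin}) contributes to $\sum_{\hat e}G_{tt}$, and this contribution is at most $C\int(|\nabla g|^2|\nabla\psi|^2+|\nabla^2g|^2\psi^2)$. Lemma 1 and the nonnegativity of the three terms give $G_{tt}\le CS(g)$ for each $\hat e$.

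Finally, $\|\varphi\|^2=1+O(s^2)$. The $t$-dependent part of (\ref{kin}) lies in the support of $g$, where $\varphi=\psi$, so it does not depend on $s$. Thus only the attraction contributes to $G_{ts}$. Since $g=0$ on the support of $f$, this gives $G_{ts}=2\int f\rho\,\partial V_g$, and (\ref{Earn}) follows.
\eop

We use (\ref{Earn}) with a function $f$ that transfers electron density between two balls.

\begin{lemma}
There is an absolute constant $\eps\in(0,1/10)$ with the following property. Let $x_1,x_2,y$ be distinct points, $l=|x_1-x_2|$, $d=\min_j|x_j-y|$ and $0<b\le\eps\min(l,d)$. Suppose that $\rho(B(x_j,b))\ge m>0$ for $j=1,2$. If $g\ge0$ is smooth, equals $1$ on $B(y,\eps d)$ and vanishes outside $B(y,2\eps d)$, then
\begin{equation}
\label{three}
\mu\big(B(y,\eps d)\big)^2\le C\,\frac{d^6}{b^4m}\,S(g)\ .
\end{equation}
\end{lemma}

\pf Let $K(v)=v/|v|^3$. For $0<|v|\le|v'|$,
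\begin{equation}
\label{K}
|K(v)-K(v')|\ge\frac{|v-v'|}{2|v|^2|v'|}\ .
\end{equation}
Indeed, if $|v'|\ge2|v|$, the left side is at least $3/(4|v|^2)$, while $|v-v'|\le\frac32|v'|$. Otherwise, with $\vartheta$ the angle between $v$ and $v'$, compare term by term
\begin{align*}
|K(v)-K(v')|^2&=\big(|v|^{-2}-|v'|^{-2}\big)^2+2(1-\cos\vartheta)|v|^{-2}|v'|^{-2}\ ,\\
|v-v'|^2&=(|v'|-|v|)^2+2(1-\cos\vartheta)|v||v'|\ .
\end{align*}

Put $D(x,x',w)=K(x-w)-K(x'-w)$ and $D_0=D(x_1,x_2,y)$. By (\ref{K}), $|D_0|\ge\min(l,d)/(4d^3)$. Let $x\in B(x_1,2b)$, $x'\in B(x_2,2b)$ and $w\in B(y,2\eps d)$. We have $|\nabla_wD(x_1,x_2,w)|\le C\min(l,d)/d^4$, and the gradients of $D$ in $x$ and $x'$ are at most $C/d^3$. Hence $|D(x,x',w)-D_0|\le C\eps\min(l,d)/d^3$. We fix $\eps$ so that this is at most $|D_0|/2$.

Now take
\[
\chi_j=\Big(1-\frac{|x-x_j|}{2b}\Big)_+^2\ ,\qquad m_j=\int\chi_j\rho\ge\frac m4\ ,\qquad f=\frac{\chi_1}{m_1}-\frac{\chi_2}{m_2}\ .
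\]
Since $|\nabla\chi_j|^2\le\chi_j/b^2$, we get $\int|\nabla f|^2\rho\le8/(b^2m)$. The vector $-\int f\rho\nabla V_g$ is an average of $D$ over $x,x'$, integrated against $g\,d\mu(w)$. Its component along $D_0$ is therefore at least $\mu(B(y,\eps d))\,b/(8d^3)$. Lemma 2 gives (\ref{three}).
\eop

\subsection{Size of the system}

We show next that a bound system is a single cluster of size $1/\kappa$, with exponential tails, uniformly in $n$ and $Z$. The first step is to bound the total charge.

\begin{lemma}
$q\le C$.
\end{lemma}

\pf {\it Choice of scale.} Let $N(s)$ be the infimum of the electron mass outside a union of two balls of radius $s$. It decays exponentially, and $N(s)\ge1-Cs^3$ by Lemma 1. So $\sup_s s^6N(s)$ is finite and at least $c$. Choose $s$ at which $s^6N(s)$ is at least half of this supremum, and put $\tau=N(s)$. Then $s\ge c$, and
\begin{equation}
\label{tail}
N(s')\le2(s/s')^6\,\tau\qquad\text{for all } s'>0\ .
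\end{equation}

{\it Three reference balls.} By (\ref{tail}) there is a union $\Omega$ of two balls of radius $2s$ with $\rho(\Rt\setminus\Omega)\le\tau/2$. Put $b=\eps s/2$. If any two balls of radius $s$ are removed from $\Omega$, the remaining set has mass at least $\tau/2$. This set can be covered by $C$ balls of radius $b$ centered in it, so it contains a point $x$ with $\rho(B(x,b))\ge c\tau$. Applying this three times, we find $x_1,x_2,x_3\in\Omega$ at mutual distances at least $s$, with $\rho(B(x_j,b))\ge c\tau$. Two of them lie in the same ball of $\Omega$, so we may assume $|x_1-x_2|\le4s$.

{\it Charge in a ball.} Given $y\in\Rt$, discard the $x_j$ nearest to $y$, and let $d$ be the distance from $y$ to the nearer of the other two. Then $d\ge s/2$, and $d$ lies between $|y-x_1|$ and $|y-x_2|$. Hence
\[
c\,(s+|y-x_1|)\le d\le C\,(s+|y-x_1|)\ .
\]
Put $r=\eps d\ge c$. By (\ref{tail}) there are two balls of radius $r/10$ outside which the electron mass is at most $C(s/d)^6\tau$. Divide the region $r<|x-y|<2r$ into five open shells of width $r/5$. Each of the two balls meets at most two shells, so one shell meets neither. Let $g$ fall from $1$ to $0$ across this shell, with $|\nabla g|\le C/r$ and $|\nabla^2g|\le C/r^2$. Then $S(g)\le Cd^{-2}(s/d)^6\tau$. Lemma 3, applied to the two remaining reference points, gives
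\[
\mu\big(B(y,\eps d)\big)^2\le C\,\frac{d^6}{s^4\tau}\cdot\frac{s^6\tau}{d^8}=C\,\frac{s^2}{d^2}\ .
\]
The ball $B(x_1,s)$ and each shell $2^js\le|y-x_1|\le2^{j+1}s$, $j\ge0$, are covered by $C$ balls of this kind. Therefore $q\le C\sum_{j\ge0}2^{-j}$.
\eop

\begin{lemma}
Put the origin at a maximum of $\psi$, and let $p(r)=e^{-2r}(1+r)^{2q-2}$. Then
\begin{equation}
\label{decay}
\mu(\{|x|\ge r\})\le Ce^{-cr}\ ,\qquad |R_i|\le C\ln n\ ,\qquad c\,p(|x|)\le\rho(x)\le C\,p(|x|)\ .
\end{equation}
\end{lemma}

\pf {\it Decay away from the wells.} By (\ref{Sch}),
\begin{equation}
\label{int}
\psi(x)=\int\frac{e^{-|x-y|}}{2\pi|x-y|}\,V(y)\psi(y)\,dy\ .
\end{equation}
Define
\[
k(x)=\int\frac{e^{-|x-y|/2}}{2\pi|x-y|}\,V(y)\,dy=8\int\frac{1-e^{-|x-w|/2}}{|x-w|}\,d\mu(w)\ .
\]
Let $\Sigma=\{k\ge1/2\}$ and $\delta(x)={\rm dist}(x,\Sigma)$. By (\ref{int}), $k(0)\ge1$, so $0\in\Sigma$ and $Y=\sup e^{\delta/2}\psi$ is finite. Again by (\ref{int}), $e^{\delta(x)/2}\psi(x)\le k(x)Y$, which is less than $Y/2$ outside $\Sigma$. Hence $Y=\psi(0)$, that is,
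\[
\rho(x)\le\rho(0)\,e^{-\delta(x)}\ .
\]
Since $q\le C$, every point of $\Sigma$ has $\mu$-mass at least $c$ within distance $C$. Using $q\le C$ once more, we see that $\Sigma$ is covered by at most $C$ balls of radius $C$. Thus $1\le\rho(0)\int e^{-\delta}\le C\rho(0)$. By Lemma 1, $\rho\ge c$ on $B(0,2)$.

{\it Absence of remote centers.} For $|y|\ge C$ apply Lemma 3 with $x_1=0$, $x_2=-y/|y|$, $b=\eps$ and $m=c$. Here $d=|y|$; put $r=\eps d$. The distances from $y$ to the points of $\Sigma$ lie in at most $C$ intervals of length $C$. So the region $r<|x-y|<2r$ contains a shell of unit width on which $\delta\ge cr$. Letting $g$ fall across it, we have $S(g)\le Cr^2e^{-cr}$. By (\ref{three}),
\[
\mu\big(B(y,\eps|y|)\big)\le Ce^{-c|y|}\ .
\]
Covering dyadic shells gives the first bound in (\ref{decay}). The second follows because each center has $\mu$-mass $q/n\ge1/n$.

{\it Asymptotics of the density.} The coefficients in (\ref{P}) now satisfy $|\nabla F|\le Ce^{-cr}$ and $|W-q/r|\le C/r^2$ for $r=|x|\ge1$. Hence, for bounded $\gamma$,
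\[
P\big(e^{-r}r^\gamma\big)=\Big(\frac{\gamma+1-q}{r}+O(r^{-2})\Big)e^{-r}r^\gamma\ .
\]
Put $w_\pm=e^{-r}r^{q-1}(1\pm r^{-1/2})$. Beyond an absolute radius $r_0>1$ we have $Pw_+\le0\le Pw_-$, and the zeroth-order coefficient of $P$ is positive. For $r\le r_0$, Lemma 1 gives $c\le\tilde\psi\le C$. All three functions vanish at infinity, so the maximum principle gives $cw_+\le\tilde\psi\le Cw_-$ for $r\ge r_0$. Since $|F|\le C$, the last bound in (\ref{decay}) follows.
\eop

Inequalities (\ref{pair}) and (\ref{decay}) give $Z\le C\ln^3n$. In particular, $Z_{cr}(n)$ is finite for every $n$.

\subsection{Critical charge}

We can now complete the proof of Theorem 1(b). We may assume $Z\ge1/n$, since otherwise there is nothing to prove. The idea is that a large net charge would force a strong electric field at some center, contrary to (\ref{force}). Three absolute constants $a$, $A$, $M$ will be chosen, in this order. The constants $C,c$ do not depend on them.

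By Lemma 5 there is $L$ with $2\le L\le C\ln n$ such that all centers lie in $B(0,L-1)$ and $p(r)\le1/n\le Z$ for $r\ge L$. Put
\[
\lambda(r)=\max\big\{1,(p(r)/Z)^{1/3}\big\}\ ,\qquad \ell_i=a/\lambda(|R_i|)\ .
\]
Then $|\lambda'|\le C\lambda$, and $\lambda=1$ for $r\ge L$. If $R_{ij}\le1$, then (\ref{pair}) and Lemmas 1 and 5 give $R_{ij}^3\ge cZ/p(|R_i|)$. So in every case $R_{ij}\ge c/\lambda(|R_i|)$. We take $a\le1/4$ so small that $R_{ij}\ge10\ell_i$ for all $i\ne j$.

{\it Smeared potential.} Following Onsager's device \cite{Ons}, spread the charge $Z$ of center $i$ uniformly over the closed ball $B_i$ of radius $\ell_i$ about $R_i$. Let $u\in C^1(\Rt)$ be the potential of the smeared charges minus $\Phi$. By Newton's theorem and (\ref{force}),
\begin{equation}
\label{u}
\nabla u(R_i)=0\ ,\qquad u(x)=\frac{nZ-1+o(1)}{|x|}\quad\text{as } |x|\to\infty\ .
\end{equation}
Outside the balls $\Delta u=4\pi\rho$. The ball $B(R_i,5\ell_i)$ meets no $B_j$ with $j\ne i$, and on it $\rho\le Cp(|R_i|)\le CZ/\ell_i^3$. Hence
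\begin{equation}
\label{Lap}
|\Delta u|\le CZ/\ell_i^3\qquad\text{on } B(R_i,5\ell_i)\ .
\end{equation}

{\it Comparison potential.} For $M\ge1$ define
\[
\omega(r)=\begin{cases}AZ\max\{\lambda(r)^2,M\}\ ,& r\le L\ ,\\ AZM\,L^2/r^2\ ,& r\ge L\ ,\end{cases}
\qquad h(x)=\int_{|x|}^\infty\omega(r)\,dr\ .
\]
The function $\omega$ is continuous and $|\omega'|\le C\omega$. In the sense of distributions on $\Rt$ we have $\Delta h=-\omega'-2\omega/r$. This is nonpositive except where $\lambda^2>M$. There $Z\lambda^3=p$, and so
\[
\Delta h\le CAZ\lambda^2\le CAM^{-1/2}\rho\ .
\]
Once $A$ is fixed, we choose $M$ so large that $\Delta h\le2\pi\rho$ everywhere. We claim that
\begin{equation}
\label{excess}
nZ-1\le AZML^2\ .
\end{equation}
After division by $Z$, this is Theorem 1(b).

{\it Point of contact.} Suppose that (\ref{excess}) fails. By (\ref{u}), $u-h$ is positive at large $|x|$ and tends to zero, so it attains its maximum at some point $x_*$. Outside the balls $\Delta(u-h)\ge2\pi\rho>0$. Therefore $x_*\in B_i$ for some $i$.

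Write $\ell=\ell_i$ and $\omega_*=\omega(|x_*|)$. Let $\hat n=x_*/|x_*|$, or any unit vector if $x_*=0$. Taylor's formula in $|x|$ and the inequality $|x|-|x_*|\ge\hat n\cdot(x-x_*)$ give, with an absolute constant $C_1$,
\[
h(x)-h(x_*)\le-\omega_*\,\hat n\cdot(x-x_*)+C_1\omega_*|x-x_*|^2\qquad\text{for } |x-x_*|\le1\ .
\]
Since $u(x)-u(x_*)\le h(x)-h(x_*)$, the function
\[
v(x)=u(x_*)-u(x)-\omega_*\,\hat n\cdot(x-x_*)+C_1\omega_*|x-x_*|^2
\]
is nonnegative on $B(x_*,4\ell)$ and vanishes at $x_*$. By (\ref{Lap}), on this ball
\[
|\Delta v|\le\Lambda:=C(Z/\ell^3+\omega_*)\ .
\]

It follows that $|\nabla v|\le C\Lambda\ell$ for $|x-x_*|\le\ell$. To see this, let $v_0$ be the Newtonian potential on $B(x_*,4\ell)$ with $\Delta v_0=\Delta v$. It obeys $|v_0|\le C\Lambda\ell^2$ and $|\nabla v_0|\le C\Lambda\ell$. The function $v-v_0+C\Lambda\ell^2$ is harmonic and nonnegative, and it is $O(\Lambda\ell^2)$ at $x_*$. Harnack's inequality and the gradient estimate for harmonic functions give the claim.

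Take $x=R_i$. By (\ref{u}), $\nabla v(R_i)=-\omega_*\hat n+2C_1\omega_*(R_i-x_*)$. Hence
\[
\omega_*\le C\big(Z/\ell^2+\omega_*\ell\big)\ .
\]
Since $\ell\le a$, we can fix $a$ so small that the last term is at most $\omega_*/2$. This gives
\[
\omega_*\le Ca^{-2}Z\lambda(|R_i|)^2\ .
\]
On the other hand, $|x_*|\le L$ and $|x_*-R_i|\le1$, so $\omega_*\ge cAZ\lambda(|R_i|)^2$. For $A$ large enough the two inequalities contradict each other. This proves (\ref{excess}), and Theorem 1 with it.

\subsection{Equilibrium configuration at large $n$}

It remains to prove Theorem 2. Since $nZ\to1$ and $1\le q\le C$, the number $\kappa=nZ/q$ stays between two positive constants. We return to atomic units, in which the bounds $|\nabla\psi|\le C\psi$, $\rho\le C$ and the exponential tail bounds persist. Denote the members of the sequence by $\psi_n$, $\kappa_n$ and $\sigma_n=Z\sum_i\delta_{R_i}$.

By Lemmas 1 and 5, every subsequence has a further subsequence along which $\kappa_n\to\kappa>0$, $\psi_n\to\psi$ uniformly and in $L^2$, and $\sigma_n\to\sigma$ weakly. The limit $\psi\in H^1$ is positive and normalized, and $\sigma$ has mass one.

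By (\ref{pair}), $R_{ij}\ge cZ^{1/3}$. Hence $\sigma$ has a bounded density. Comparing sums with integrals, we also have, for every $i$ and $\eta>0$,
\begin{equation}
\label{near}
\sum_{j:\ 0<R_{ij}<\eta}Z/R_{ij}^2\le C\eta\ .
\end{equation}
Multiply (\ref{force}) by $Z\xi(R_i)$, where $\xi$ is a test function, and sum over $i$. By (\ref{near}) the Coulomb kernel can be cut off at distance $\eta$ with an error $O(\eta)$. Letting $n\to\infty$ and then $\eta\to0$, we obtain
\[
\int\xi\,\nabla U\,d\sigma=0\ ,\qquad U=(\sigma-\psi^2)*|x|^{-1}\ .
\]
Thus $\nabla U=0$ almost everywhere on $\{\sigma>0\}$. Now $U\in W^{2,2}_{loc}$, and the gradient of a Sobolev function vanishes almost everywhere on its zero set \cite[Lemma 7.7]{GT}. So $\Delta U=0$, that is $\sigma=\psi^2$, almost everywhere on $\{\sigma>0\}$. Both densities have mass one, and therefore $\sigma=\psi^2$ almost everywhere.

The potentials $\sigma_n*|x|^{-1}$ converge in $L^1_{loc}$, so the Schr\"odinger equation passes to the limit:
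\[
-\Delta\psi+\kappa^2\psi=2\big(\psi^2*|x|^{-1}\big)\psi\ .
\]
By the theorem of Ma and Zhao \cite{MZ}, which builds on \cite{Lieb}, for given $\kappa>0$ this equation has exactly one positive solution in $H^1(\Rt)$, up to translation. By scaling, its squared $L^2$ norm is proportional to $\kappa$, so the normalization fixes $\kappa$. The Pekar minimizer is a positive normalized solution. Hence $\psi$ is a translate of $\psi_P$.

Finally, (\ref{near}) lets us pass to the limit in the repulsion:
\[
E(R)\to-\frac{\kappa^2}2+\frac12\iint\frac{\psi(x)^2\psi(y)^2}{|x-y|}\,dx\,dy=E_P\ .
\]
The last equality follows on multiplying the limiting equation by $\psi$ and integrating. Since the subsequence was arbitrary, Theorem 2 is proved.

\section*{Conclusions}

We have shown that the critical charge of $(nZ,e)$ is $1/n+O(n^{-2}\ln^2n)$ and that the system is stable up to $Z=1/(n-1)$. This determines the large-$n$ law suggested in \cite{TM}. It also answers the question of stability raised there, except in a window of width $O(n^{-2}\ln^2n)$ that contains all the metastable systems. In other words, one electron can hold at most $O(\ln^2n)$ centers beyond those needed for neutrality. Near the critical charge the centers do not form a single shell, as they do in the configurations found for $n\le6$. At large $n$ they fill the volume with the Pekar density, and the total energy tends to $E_P$.

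The constant $C_0$ has not been evaluated, so the upper bound does not sharpen the numerical values for $n\le6$. We do not know whether $\ln^2n$ is the true order of $n-1/Z_{cr}$. The square-root branch point at $Z_{cr}$ indicated in \cite{TM,M} is not addressed here. For two electrons it seems natural to expect $nZ_{cr}\to2$, but the proof above does not cover that case, because the electron-electron interaction adds a term to the mixed derivative in Lemma 2.

\end{document}
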